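# A short proof of Anderson localization for two interacting quasiperiodic particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both localization theorems of Bourgain and Kachkovskiy for two quasiperiodic particles with an interaction of low complexity. The main tools are Cramer's rule, the scalar Cartan estimate and Bézout's theorem in the plane. The proof also removes the restrictions on the size of the interaction and on the width of the strip of analyticity.

## 1. Results

On $\ell^2(\mathbb Z^2)$ consider
$$H=\Delta+\lambda\,w(\theta+\omega n)+U(n),\qquad n\in\mathbb Z^2 .$$
Here $\Delta$ is the sum over the four nearest neighbours, $w$ is real analytic on $\mathbb T^2$, $\theta\in\mathbb T^2$, and $\omega\in[0,1]$ is a scalar.

We say that $U:\mathbb Z^2\to\mathbb R$ has *complexity $\beta$* if, for each integer $N\ge2$, its translates have at most $N^\beta$ different restrictions to $[0,N-1]^2$. Then $U$ takes at most $2^\beta$ values $U_j$. *Localization in a set of energies* means that the spectrum there is pure point, with exponentially decaying eigenfunctions.

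Two particles correspond to $w(\theta)=v(\theta_1)+v(\theta_2)$, where $v$ is real analytic with mean zero and least period $1$. Call $v$ *symmetric* if $v(t_0+t)\equiv-v(t_0-t)$ for some $t_0$, or if $v(t+\frac12)\equiv-v(t)$.

**Theorem A.** *Let $w(\theta)=v(\theta_1)+v(\theta_2)$ and $\beta,\varepsilon>0$. There are $\lambda_0(v,\beta,\varepsilon)$ and $\mu(\beta)>0$ with the following property. For every $\lambda\ge\lambda_0$, every $\theta$ and every $U$ of complexity $\beta$, there is $\Omega\subset[0,1]$ with $\operatorname{mes}([0,1]\setminus\Omega)<\varepsilon$ such that, for all $\omega\in\Omega$ and all translates of $U$:*

1. *if $v$ is not symmetric, $H$ has localization at all energies;*
2. *for any $v$, $H$ has localization in $\{E:\ |E-U_j|\ge\lambda e^{-(\log\lambda)^\mu}\text{ for all }j\}$.*

We deduce this in Section 6 from one statement about general $w$. Throughout, $|\cdot|$ is the maximum norm. Fix $\ell\ge1$, $0<\kappa<1$ and $\beta>0$, and put
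$$\nu(y)=\min_{\theta\in\mathbb T^2,\ |\xi|=1}\ \max_{|t|\le\ell}|w(\theta+t\xi)-y|,\qquad a=\frac1{2000+50\beta},$$
$$\mathrm{DC}=\{\omega\in[0,1]:\ \operatorname{dist}(k\omega,\mathbb Z)\ge\kappa k^{-6/5}\text{ for all integers }k\ge1\}.$$
The function $\nu$ is continuous. It vanishes exactly at the values that $w$ takes identically on some line.

**Theorem B.** *Let $\lambda\ge\lambda_0(w,\ell,\kappa,\beta)$, let $U$ have complexity $\beta$, and let $\theta\in\mathbb T^2$. For almost every $\omega\in\mathrm{DC}$ and all translates of $U$, the operator $H$ has localization in*
$$\big\{E:\ \nu\big((E-U_j)/\lambda\big)>\exp\big(-(\log\lambda)^{a/2}\big)\text{ for all }j\big\}.$$

### Previous work

Theorem A is due to Bourgain and Kachkovskiy [BK, Theorems 2.2 and 2.3]. They assume in addition that $|U|\le m\lambda$, with constants depending on $m$. In the symmetric case they also assume that $v$ is analytic in $|\operatorname{Im}z|\le20$. They note that their method applies to nonseparable $w$.

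Their proof adapts the multiscale scheme of Bourgain, Goldstein and Schlag [BGS]. It then excludes double resonances using quantitative triangulation of semialgebraic sets and Wolff's bound for the Kakeya maximal function.

Liu [Liu] simplified and generalized the induction of [BGS], allowing interactions of low complexity. His scheme retains nonrectangular regions, a matrix Cartan lemma, and a separate theorem for off-diagonal decay. The results of [B, JLS] discard a set of frequency vectors, which may contain the whole diagonal $(\omega,\omega)$. The recent method of [CSZ] concerns a one-dimensional phase. I know of no proof of Theorem A that avoids the elimination argument of [BK].

### What is new

We keep the outline of [BG, BGS, BK], including the idea from [BK] of proving large deviation estimates on lines of every direction. Each of the three main steps is replaced by a short argument.

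1. **Counting singular sites** (Section 3). Rolle's and Bézout's theorems show that few consecutive chords have the same slope. Jarník's lattice point argument [J] then applies.
2. **The induction** (Section 4). We multiply the operator by one fixed matrix whose rows are local Green's functions. Cartan's estimate for the determinant of the product, together with Cramer's rule, gives the norm bound and the off-diagonal decay at once. Only rectangles occur.
3. **Double resonances** (Section 5). The induction step tolerates a small holomorphic perturbation. Far from the origin, varying $\omega$ and following an eigenvalue branch amounts to moving the phase along a line, up to such a perturbation. A union bound therefore replaces Sections 7 and 8 of [BK].

These devices have precedents. Using local Green's functions row by row is a form of the geometric resolvent identity; compare [FS, BB]. Minors are expanded along paths in [BJ]. Cartan's estimate is applied to resultants, in order to exclude frequencies, in [GS]. No result of any of these papers is used below.

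## 2. Tools

Until Section 5, constants $C,c>0$ depend only on $w,\ell,\kappa,\beta$. Scales are real numbers, all at least
$$N_0=(\log\lambda)^a .$$
Thus all scales are large when $\lambda_0$ is large, and we use this without comment. Put $Q_N=\{x\in\mathbb Z^2:|x|\le N\}$, so that $\#Q_N\le9N^2$. Fix $0<h<1$ such that $w$ is holomorphic and bounded for $|\operatorname{Im}\zeta|\le3h$.

### Four classical facts

**(F1) Cartan's estimate.** Let $I\subset\mathbb R$ be a compact interval, and let $f$ be holomorphic in its complex neighbourhood of radius $\eta|I|$. Suppose that $|f|\le e^T$ there and $\max_I|f|\ge e^{-T}$, where $T\ge1$. Then
$$\operatorname{mes}\{t\in I:|f(t)|<e^{-Y}\}\le C_\eta|I|\,e^{-c_\eta Y/T}\qquad(Y>0).$$
This is [L, §11.3, Theorem 4], applied along a chain of discs whose number depends only on $\eta$.

**(F2) Polynomial approximation.** For $X\ge2$ there is a real polynomial $p_X$ of degree at most $CX^2$ with $|w-p_X|\le e^{-X}$ on $\{\zeta\in\mathbb C^2:|\zeta|\le4X,\ |\operatorname{Im}\zeta|\le h\}$. To obtain it, truncate the Fourier series at order $C_1X$ and replace each exponential by its Taylor polynomial of degree $C_2X^2$.

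**(F3) Plane algebraic curves.** Two coprime polynomials in two variables, of degree at most $d$, have at most $d^2$ common zeros (Bézout).

If $F(x,y)\not\equiv0$ has degree at most $d$, there is a set $Z\subset\mathbb C$ of $O(d^2)$ points such that, on any disc avoiding $Z$, the distinct roots $y$ of $F(x,\cdot)$ are holomorphic functions of $x$ that never meet. One takes for $Z$ the zeros of the leading coefficient and of the discriminant, in $y$, of the square-free part of $F$. If $F$ is real, its real zeros over an interval avoiding $Z$ form at most $d$ disjoint analytic graphs.

**(F4) The Schnol–Berezanskii theorem** [K, §7.1]. For a discrete Schrödinger operator $H$ with bounded potential, spectrally almost every $E$ admits a nonzero polynomially bounded solution of $H\psi=E\psi$.

### A weighted norm

For a matrix $A$ indexed by a finite set $R\subset\mathbb Z^2$ and for $\gamma\ge0$, put
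$$\|A\|_{\gamma,x}=\sum_{y}e^{\gamma|x-y|}|A(x,y)|,\qquad\|A\|_\gamma=\max_x\|A\|_{\gamma,x}.$$
Then $\|AB\|_{\gamma,x}\le\|A\|_{\gamma,x}\|B\|_\gamma$, and on diagonal matrices $\|\cdot\|_\gamma$ is the supremum norm. By the Neumann series, the function $A\mapsto\|A^{-1}\|_\gamma^{-1}$, set equal to $0$ on singular matrices, is $1$-Lipschitz in this norm.

**Lemma 1.** *Let $\Pi(B)=\prod_{x\in R}\max(1,\|B\|_{\gamma,x})$. Then $|\det B|\le\Pi(B)$. If $\det B\neq0$, then*
$$\|B^{-1}\|_\gamma\le\#R\cdot\Pi(B)/|\det B| .$$

*Proof.* The first bound follows by expanding the determinant. By Cramer's rule,
$$B^{-1}(x,y)\det B=\sum_{\pi:\ \pi(y)=x}\pm\prod_{q\ne y}B(q,\pi(q)),$$
where $\pi$ runs over permutations of $R$. The cycle of $\pi$ through $x$ leads from $x$ to $y$, so $\sum_{q\ne y}|q-\pi(q)|\ge|x-y|$. Hence
$$e^{\gamma|x-y|}|B^{-1}(x,y)\det B|\le\prod_{q\ne y}\|B\|_{\gamma,q}\le\Pi(B).$$
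Now sum over $y$. ∎

### Regular sites

From now on we divide the operator and the energies by $\lambda$. Let $\mathcal U$ be the set of translates of $U/\lambda$, and let $u_j=U_j/\lambda$. The energies of Theorem B form the open set
$$\mathcal E=\{E\in\mathbb R:\ \nu(E-u_j)>e^{-\sqrt{N_0}}\text{ for all }j\}.$$

A subscript $R$ denotes restriction to $R$. Let $\gamma_N=1+1/\log N$, and note that $\|\lambda^{-1}\Delta_R\|_{\gamma_N}\le30/\lambda\le1$. For $V:Q_N\to\mathbb C$ define
$$s_N(V)=\min_{R,u}\ \big\|\big((\lambda^{-1}\Delta+V+u)_R\big)^{-1}\big\|_{\gamma_N}^{-1}.$$
The minimum is over all rectangles $R\subset Q_N$ (products of integer intervals) and all $u\in\mathcal U$. It involves at most $CN^{4+\beta}$ matrices, and
$$|s_N(V)-s_N(V')|\le\max_{Q_N}|V-V'|.\tag{1}$$

Write $V_{\omega,\theta,E}(x)=w(\theta+\omega x)-E$ and $s_N(\omega,\theta,E)=s_N(V_{\omega,\theta,E})$. Given $(\omega,\theta,E)$, call a site $x$ *$L$-regular* if
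$$s_L(\omega,\theta+\omega x,E)\ge e^{-2L^{0.9}},$$
and *$L$-singular* otherwise.

**Lemma 2.** *Let $A=(\lambda^{-1}\Delta+V_{\omega,\theta,E}+u)_R$, where $u\in\mathcal U$ and $R$ is a rectangle or $\mathbb Z^2$. If $x\in R$ is $L$-regular, there are row vectors $g_x,k_x$, supported in $x+Q_{L+1}$, with $g_xA=\delta_x+k_x$. For $0\le\gamma\le\gamma_L$ they satisfy*
$$\sum_ye^{\gamma|x-y|}|g_x(y)|\le e^{2L^{0.9}},\qquad\sum_ye^{\gamma|x-y|}|k_x(y)|\le e^{2L^{0.9}-(\gamma_L-\gamma)L}.$$

*Proof.* The set $R'=R\cap(x+Q_L)$ is a rectangle. Let $g_x$ be row $x$ of $(A_{R'})^{-1}$, extended by zero. The first bound holds by regularity, since $\mathcal U$ is translation invariant.

The error $k_x$ is the restriction of $\lambda^{-1}g_x\Delta$ to $R\setminus R'$. This gives the second bound for $\gamma=\gamma_L$. It follows for smaller $\gamma$ because $|x-y|>L$ on $R\setminus R'$. ∎

Take $R=\mathbb Z^2$ and $\gamma=0$. If $A\psi=0$ and $x$ is $L$-regular, we get
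$$|\psi(x)|\le e^{-L/2}\max_{|y-x|\le L+1}|\psi(y)|.\tag{2}$$

For fixed $\omega$ and $E$, the large deviation estimate at scale $N$ is the statement that, for all $\theta$ and all $|\xi|=1$,
$$\operatorname{mes}\{t\in[-1,1]:\ s_N(\omega,\theta+t\xi,E)<e^{-N^{0.9}}\}\le e^{-N^{0.05}}.$$
We denote this statement by $\mathrm{LD}(N)$.

## 3. There are few singular sites

**Lemma 3.** *Let $P$ be a real polynomial of degree at most $d$, where $d\ge1$, and let $0<\sigma\le1$. Suppose that $\mathcal A=\{q\in[0,1]^2:P(q)\ge0\}$ contains no segment of length $\sigma$. Let $S\subset\mathcal A$, and suppose that distinct elements of $S-S$ are at distance at least $\sigma$. Then $\#S\le Cd^5\sigma^{-2/3}$.*

*Proof.* By compactness, the hypothesis on segments survives adding a small positive constant to $P$. So we may assume that $S$ is nonempty and lies in $\mathcal A^+=\{q\in[0,1]^2:P(q)>0\}$.

Distinct points of $S$ are at distance at least $\sigma$, so the chord between them is never contained in $\mathcal A^+$. In particular, a line contains at most $d+1$ points of $S$.

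Apply (F3) to $y(1-y)P(x,y)$. The vertical lines over the real points of $Z$ and the sides of the square contain $O(d^3)$ points of $S$ in total. The rest of $\mathcal A^+$ is a union of $O(d^3)$ bands
$$\{(x,y):\ x\in J,\ f(x)<y<g(x)\},$$
where $J$ is an open interval, $f,g:J\to[0,1]$ are analytic, and $g-f\le\sigma$. It suffices to show that each band contains $O(d^2\sigma^{-2/3})$ points of $S$.

We first claim:

$(*)$ For every real $s$, the function $f'-s$ vanishes identically or has at most $d^2$ zeros. The same holds for $g'-s$.

Indeed, the graph of $f$ lies in $\{F=0\}$ for an irreducible $F$ of degree at most $d$. Where $f'=s$, we also have $F_x+sF_y=0$. If this last polynomial is nonzero, it is coprime to $F$ because its degree is lower, and Bézout's theorem applies. Otherwise $F$ is a polynomial in $y-sx$, and $f'\equiv s$.

Let $q_i=(x_i,y_i)$ be the points of $S$ in the band, ordered so that $x_1<x_2<\cdots$. The abscissas are distinct because a vertical chord would lie in the band. Call the vectors $q_{i+1}-q_i$ *steps*.

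*At most $2d^2$ steps have a given slope $s$.* Let $y=\phi(x)$ be a chord $[q_i,q_{i+1}]$ of slope $s$. It leaves the band. So one of $g-\phi$ and $\phi-f$ is positive at $x_i$ and $x_{i+1}$ and nonpositive somewhere between them. That function is nonconstant and has a critical point in $(x_i,x_{i+1})$. These intervals are disjoint, so $(*)$ gives the bound.

*Short steps.* By separation, $S-S$ has at most $25\sigma^{-2/3}$ elements of length at most $2\sigma^{2/3}$. Hence there are at most $50d^2\sigma^{-2/3}$ steps of such length.

*Long steps.* Since $g-f\le\sigma$, every longer step satisfies
$$|x_{i+1}-x_i|+|f(x_{i+1})-f(x_i)|>\sigma^{2/3}.$$
By $(*)$ with $s=0$, the total variation of $f$ is at most $d^2+1$. So there are at most $(d^2+2)\sigma^{-2/3}$ long steps. ∎

**Lemma 4.** *Let $\omega\in\mathrm{DC}$ and $M=N^a\ge N_0$. If $\mathrm{LD}(M)$ holds for $(\omega,E)$, then for every $\theta$ at most $N^{0.82}$ sites of $Q_N$ are $M$-singular.*

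*Proof.* For a rectangle $R\subset Q_M$, for $u\in\mathcal U$ and for $x,y\in R$, put
$$\tilde A(\varphi)=\big(\lambda^{-1}\Delta+p_M(\varphi+\omega\,\cdot)-E+u\big)_R,$$
$$P(\varphi)=e^{2\gamma_M|x-y|}\big(\operatorname{adj}\tilde A(\varphi)\big)(x,y)^2-4e^{2M^{0.9}}\big(\det\tilde A(\varphi)\big)^2 .$$
This defines at most $CM^{8+\beta}$ polynomials in $\varphi$, each of degree at most $CM^4$. For $\varphi\in[0,1]^2$, (F2) and (1) give two implications.

- If some $P(\varphi)\ge0$, then $s_M(\omega,\varphi,E)\le\frac12e^{-M^{0.9}}+e^{-M}<e^{-M^{0.9}}$.
- If all $P(\varphi)<0$, then $s_M(\omega,\varphi,E)\ge(18M^2)^{-1}e^{-M^{0.9}}-e^{-M}\ge e^{-2M^{0.9}}$.

Let $\sigma=\kappa(4N)^{-6/5}$, which exceeds $e^{-M^{0.05}}$. By the first implication and $\mathrm{LD}(M)$, none of the sets $\{P\ge0\}\cap[0,1]^2$ contains a segment of length $\sigma$. By the second, if $n$ is $M$-singular, then $\theta+\omega n$, reduced to $[0,1)^2$, lies in one of these sets.

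The reduced points with $n\in Q_N$ are distinct. Any two of their differences differ by a vector in $\omega k+\mathbb Z^2$ with $k\in Q_{4N}$. Since $\omega\in\mathrm{DC}$, such a vector is zero or has length at least $\sigma$. Lemma 3 therefore bounds the number of singular sites by
$$CM^{8+\beta}M^{20}N^{4/5}\le M^{29+\beta}N^{0.8}\le N^{0.82}.\qquad∎$$

## 4. A stable large deviation estimate

Let $\mathcal D=\{z\in\mathbb C:\operatorname{dist}(z,[-1,1])<h\}$.

**Proposition 5.** *Let $\omega\in\mathrm{DC}$ and $E\in\mathcal E$. Then $\mathrm{LD}(N)$ holds for all $N\ge N_0$.*

*Moreover, let $N>\log\lambda$, and let $W:\mathcal D\to\mathbb C^{Q_N}$ be holomorphic with $\|W(z)\|_\infty\le e^{-N^{0.02}}$. Then, for all $\theta$ and $|\xi|=1$,*
$$\operatorname{mes}\big\{t\in[-1,1]:\ s_N\big(V_{\omega,\theta+t\xi,E}+W(t)\big)<e^{-N^{0.9}}\big\}\le e^{-N^{0.05}}.\tag{3}$$

Note that $W$ may be far larger than both the threshold and the measure in (3). Section 5 depends on this.

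*Proof.* **Initial scales: $N_0\le N\le\log\lambda$.** For $x\in Q_N$ and each $j$, let
$$f(z)=w(\theta+\omega x+z\xi)+u_j-E .$$
Either $|f|\ge1$ on $\mathbb R$, or $|f|\le C$ for $|\operatorname{Im}z|\le h$. Also $\max_{[-\ell,\ell]}|f|\ge e^{-\sqrt N}$, because $E\in\mathcal E$.

By (F1) with $T=\sqrt N$, all these functions satisfy $|f(t)|\ge2e^{-N^{0.9}}$ for $t\in[-1,1]$ outside a set of measure $CN^2e^{-cN^{0.4}}\le e^{-N^{0.05}}$. The numbers $f(t)$ include the diagonal entries of all the matrices defining $s_N$. Adding $\lambda^{-1}\Delta$ changes the reciprocal norm of the inverse by at most $30/\lambda\le30e^{-N}\le e^{-N^{0.9}}$. This proves $\mathrm{LD}(N)$.

**Induction step: $N>\log\lambda$.** We prove (3), which for $W=0$ is $\mathrm{LD}(N)$. Put
$$M=N^a,\qquad L=N^{0.02},\qquad r=e^{-M}.$$
Then $N_0\le M\le L\le\sqrt N$ and $L^{0.05}\ge M^2$. By induction on $\lfloor N\rfloor$, we may assume $\mathrm{LD}(M)$ and $\mathrm{LD}(L)$. Below, $\gamma=\gamma_N$.

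*Step 1: reference points.* Divide $[-1,1]$ into equal intervals $I$ of length between $r/2$ and $r$. By $\mathrm{LD}(L)$, the set of $t\in[-1,1]$ for which $Q_N$ contains an $L$-singular site for $(\omega,\theta+t\xi,E)$ has measure at most $9N^2e^{-M^2}<r/2$.

So each $I$ contains a point $t_0$ at which every site of $Q_N$ is $L$-regular. By Lemma 4, all but $N^{0.82}$ of these sites are also $M$-regular at $t_0$.

*Step 2: an approximate inverse.* Fix $I$, a rectangle $R\subset Q_N$ and $u\in\mathcal U$. Set
$$A_0=(\lambda^{-1}\Delta+V_{\omega,\theta+t_0\xi,E}+u)_R,\qquad A(z)=(\lambda^{-1}\Delta+V_{\omega,\theta+z\xi,E}+W(z)+u)_R .$$
Apply Lemma 2 to $A_0$ at each $x\in R$, at scale $M$ if $x$ is $M$-regular and at scale $L$ otherwise. Let $\Gamma$ be the matrix with rows $g_x$.

For $L'\in\{M,L\}$ we have $\gamma_{L'}-\gamma\ge1/(2\log L')$, and $L'$ is a fixed power of $N$. Hence
$$\|\Gamma A_0-\mathbf 1\|_\gamma\le N^{-4},\qquad\|\Gamma\|_\gamma\le e^{2L^{0.9}},\qquad\|\Gamma\|_{\gamma,x}\le e^{2M^{0.9}}\ \text{ for $M$-regular }x .$$

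*Step 3: the determinant.* Consider the holomorphic matrix function
$$B(z)=\Gamma A(z)=\Gamma A_0+\Gamma\,(A(z)-A_0),\qquad|z-t_0|\le2r .$$
The matrix $A(z)-A_0$ is diagonal, with entries bounded by $Cr+e^{-L}\le C'e^{-M}$. For $M$-regular $x$ this gives
$$\|B(z)\|_{\gamma,x}\le1+N^{-4}+C'e^{2M^{0.9}-M}\le1+N^{-3}.$$
For the remaining $x$ it gives $\|B(z)\|_{\gamma,x}\le e^{L/2}$. Therefore
$$|\det B(z)|\le\Pi(B(z))\le(1+N^{-3})^{9N^2}e^{N^{0.82}L/2}\le e^{N^{0.84}}.\tag{4}$$

At the reference point, $A(t_0)-A_0=W(t_0)_R$, so
$$\|B(t_0)-\mathbf 1\|_\gamma\le N^{-4}+e^{2L^{0.9}-L}\le N^{-3}.$$
All eigenvalues of $B(t_0)$ are thus within $N^{-3}$ of $1$, and $|\det B(t_0)|\ge(1-N^{-3})^{9N^2}\ge\frac12$.

*Step 4: Cartan and Cramer.* Apply (F1) to $\det B$, with $\eta=1$ and $T=N^{0.84}$. Outside a subset of $I$ of measure $C|I|e^{-cN^{0.06}}$, we have $|\det B(t)|\ge e^{-N^{0.9}/2}$. For such $t$, Lemma 1 and (4) give
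$$\|A(t)^{-1}\|_\gamma=\|B(t)^{-1}\Gamma\|_\gamma\le9N^2\exp\big(N^{0.84}+\tfrac12N^{0.9}+2L^{0.9}\big)\le e^{N^{0.9}}.$$
Sum the exceptional measures over $I$, $R$ and the restrictions of $u$ to $R$. The total is at most $CN^{4+\beta}e^{-cN^{0.06}}\le e^{-N^{0.05}}$. ∎

## 5. Proof of Theorem B

Fix $\lambda\ge\lambda_0$, $U$ and $\theta\in[0,1]^2$. Constants may now depend on these as well. For a large power of two $K$, put
$$N=\big(\tfrac13\log K\big)^{50},\qquad X=N^{1/a}.$$
Then $e^{-N^{0.02}}=K^{-1/3}$ and $e^{-N^{0.05}}\le K^{-4}$, while $N$ and $X$ grow only like powers of $\log K$.

Let $\Sigma(\omega)$ be the set of all eigenvalues of the matrices
$$\tilde H_{m,u}(\omega)=\big(\lambda^{-1}\Delta+p_X(\theta+\omega\,\cdot)+u\big)_{Q_m},\qquad m\in\mathbb Z,\quad 1\le m\le X,\quad u\in\mathcal U .$$
Multiplying the distinct characteristic polynomials gives a polynomial $\chi(\omega,E)$ of degree at most $N^C$ whose roots in $E$ form $\Sigma(\omega)$. For real $\omega$ the matrices are self-adjoint. For complex $\omega$ within $K^{-1/2}$ of $[0,1]$, (F2) shows that their norms, and hence their eigenvalues, are bounded by $C$.

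Let $\mathcal B_K$ be the set of $\omega\in\mathrm{DC}$ for which there are $E'\in\Sigma(\omega)$ and $n\in\mathbb Z^2$ with
$$[E'-K^{-1/3},E'+K^{-1/3}]\subset\mathcal E,\qquad K\le|n|\le5K,\qquad s_N(\omega,\theta+\omega n,E')<e^{-N^{0.9}}.\tag{5}$$

**Lemma 6.** *For large $K$, $\operatorname{mes}\mathcal B_K\le K^{-1/3}$.*

*Proof.* Let $Z$ be the set given by (F3) for $\chi$. Discard the frequencies within $K^{-1/2}$ of $Z$. They have measure at most $N^CK^{-1/2}$. Cover the rest of $\mathrm{DC}$ by $O(K)$ intervals of radius $1/(5K)$ whose centres $\omega_0$ belong to this remaining set.

Fix a centre $\omega_0$. On the disc $|\omega-\omega_0|<K^{-1/2}$, the set $\Sigma(\omega)$ is given by at most $N^C$ holomorphic functions $E_i(\omega)$, all bounded by $C$. By Cauchy's estimate,
$$|E_i(\omega)-E_i(\omega_0)|\le CK^{-1/2}\qquad\text{for }|\omega-\omega_0|\le2/K .$$
So on the interval around $\omega_0$, only branches with $E_i(\omega_0)\in\mathcal E$ can satisfy (5).

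Fix such a branch and a site $n$ with $K\le|n|\le5K$. Put
$$\xi=n/|n|,\qquad\theta'=\theta+\omega_0n,\qquad\omega=\omega_0+z/|n|\quad(z\in\mathcal D).$$
The values $z\in[-1,1]$ cover the interval around $\omega_0$. Since $\theta+\omega n=\theta'+z\xi$, we have
$$V_{\omega,\ \theta+\omega n,\ E_i(\omega)}=V_{\omega_0,\ \theta'+z\xi,\ E_i(\omega_0)}+W(z),$$
where
$$W(z)(x)=w\Big(\theta'+z\xi+\omega_0x+\frac{zx}{|n|}\Big)-w(\theta'+z\xi+\omega_0x)+E_i(\omega_0)-E_i(\omega).$$
This function is holomorphic on $\mathcal D$. For $x\in Q_N$ it satisfies
$$|W(z)(x)|\le CN/K+CK^{-1/2}\le K^{-1/3}=e^{-N^{0.02}}.$$

Apply (3) with frequency $\omega_0$ and energy $E_i(\omega_0)$. It shows that the triple $(\omega_0,i,n)$ contributes measure at most $K^{-4}$ to $\mathcal B_K$. There are at most $N^CK^3$ triples. Thus
$$\operatorname{mes}\mathcal B_K\le N^C(K^{-1/2}+K^{-1})\le K^{-1/3}.\qquad∎$$

By the Borel–Cantelli lemma, almost every $\omega\in\mathrm{DC}$ lies in only finitely many $\mathcal B_K$. Fix such an $\omega$ and any $u\in\mathcal U$. Let $E\in\mathcal E$, and let $\psi\ne0$ be a polynomially bounded solution of
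$$(\lambda^{-1}\Delta+V_{\omega,\theta,E}+u)\psi=0 .$$
We show that $\psi$ decays exponentially. Constants, and the lower bound on $K$, may now depend on $\omega$, $E$ and $\psi$.

*The energy $E$ is close to $\Sigma(\omega)$.* By Proposition 5 and Lemma 4, at most $X^{0.82}$ sites of $Q_X$ are $N$-singular. So there is an integer $m\in[X/2,X-1]$ such that all sites with $|x|=m+1$ are $N$-regular. By (2), $|\psi|\le N^Ce^{-N/2}$ at these sites. Together with (F2), this gives
$$\big\|(\tilde H_{m,u}(\omega)-E)\,\psi|_{Q_m}\big\|_2\le N^Ce^{-N/2},\qquad\text{while}\quad\|\psi|_{Q_m}\|_2\ge c>0 .$$
By self-adjointness, some $E'\in\Sigma(\omega)$ satisfies $|E-E'|\le e^{-N/3}$.

*Decay.* Since $\mathcal E$ is open, $E'$ satisfies the first condition in (5) for large $K$. As $\omega\notin\mathcal B_K$, inequality (1) gives
$$s_N(\omega,\theta+\omega n,E)\ge e^{-N^{0.9}}-e^{-N/3}\ge e^{-2N^{0.9}}\qquad(K\le|n|\le5K).$$
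So every site of this annulus is $N$-regular. Starting from any $n$ with $2K\le|n|\le4K$, we can apply (2) $\lfloor K/(N+1)\rfloor$ times without leaving the annulus. This yields
$$|\psi(n)|\le K^C\exp\Big(-\frac N2\Big\lfloor\frac K{N+1}\Big\rfloor\Big)\le e^{-K/3}\le e^{-|n|/12}.$$
As $K$ runs over the large powers of two, this covers all large $|n|$.

By (F4), spectrally almost every $E\in\mathcal E$ is therefore an eigenvalue. There are only countably many eigenvalues, so the spectrum in $\mathcal E$ is pure point. The bound just proved applies to every eigenfunction with energy in $\mathcal E$. ∎

**Remark.** The set of pairs $(\theta,\omega)$ with $\omega\in\mathcal B_K$ is relatively open in $[0,1]^2\times\mathrm{DC}$. Fubini's theorem therefore gives, for almost every $\omega\in\mathrm{DC}$, localization for almost every phase in $\mathbb T^2$, or in any prescribed segment. This recovers [BK, Remark 9.1].

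## 6. Proof of Theorem A

We have $\operatorname{mes}([0,1]\setminus\mathrm{DC})\le2\kappa\sum_{k\ge1}k^{-6/5}\le12\kappa$. Choose $\kappa<\min(1,\varepsilon/12)$, and let $\Omega$ be the full measure subset of $\mathrm{DC}$ given by Theorem B. It remains to choose $\ell$ and bound $\nu$ from below. Put
$$\delta=\max v-\min v,\qquad\alpha_0=\frac{\delta}{2\max|v'|},\qquad\ell=1+\frac1{\alpha_0}.$$
After exchanging the coordinates and reversing $t$ if necessary, the function $w(\theta+t\xi)-y$ has the form
$$F(t)=v(\theta_1+t)+v(\theta_2+\alpha t)-y,\qquad|\alpha|\le1 .$$

If $|\alpha|\le\alpha_0$, the oscillation of $F$ on $[0,1]$ is at least $\delta/2$, so $\max_{[0,1]}|F|\ge\delta/4$. If $|\alpha|>\alpha_0$, average over both periods. Since $v$ has mean zero,
$$|\alpha|\int_0^{1/|\alpha|}\!\!\int_0^1F(s+t)\,dt\,ds=-y,$$
so $\max_{[0,\ell]}|F|\ge|y|$. Hence
$$\nu(y)\ge\min(|y|,\delta/4).\tag{6}$$
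For large $\lambda$, Theorem B and (6) give part 2 with $\mu=a/4$.

For part 1, suppose that $\nu(0)=0$. By analyticity, $v(\theta_1+t)\equiv-v(\theta_2+\alpha t)$ for some $\theta$ and $\alpha$. Comparing least periods gives $\alpha=\pm1$.

- If $\alpha=-1$, then $v$ is odd about $(\theta_1+\theta_2)/2$.
- If $\alpha=1$, then $v(t+b)\equiv-v(t)$ with $b=\theta_2-\theta_1$. So $2b$ is a period and $b$ is not, which means $b\equiv\frac12\pmod1$.

In both cases $v$ is symmetric. So if $v$ is not symmetric, then $\nu(0)>0$, and (6) and continuity give $\inf\nu>0$. For large $\lambda$, the set of energies in Theorem B is then all of $\mathbb R$. ∎
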